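\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\Wf}{W_{\mathrm{f}}}
\newcommand{\fW}{{}^{\mathrm{f}}W}
\newcommand{\fWf}{{}^{\mathrm{f}}W^{\mathrm{f}}}
\newcommand{\tilt}{\mathsf{T}}
\newcommand{\TQ}{\mathsf{T}_q}
\newcommand{\UQ}{\mathsf{U}_q}
\newcommand{\uQ}{\mathsf{u}_q}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\VG}{V_{G_1}}
\newcommand{\oVG}{\overline{V}_{G_1}}
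\newcommand{\Rleq}{\leq_{\mathrm{R}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Support varieties of tilting modules via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply-connected semisimple group in characteristic $p$ greater than the Coxeter number. Achar, Hardesty and Riche proved that the support variety of an indecomposable tilting $G$-module contains the orbit closure predicted by Humphreys, that the two agree for large $p$, and that the same holds for relative support varieties.

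We give a short proof of this theorem, in which $G$ is compared with the quantum group through formal characters alone. We also show that, for $p$ above an explicit bound, the support variety of a tilting module in the principal block can be read off by evaluating its character at one point for each nilpotent orbit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Support varieties}

Fix a simply-connected semisimple group $G$ over an algebraically closed field $\bk$ of characteristic $p$. Throughout, $p$ is greater than the Coxeter number $h$. Write $G_1$ for the first Frobenius kernel and $\cN$ for the nilpotent cone. We use the split $\F_p$-form of $G$ to identify $G$ and $\cN$ with their Frobenius twists.

The cohomology ring $H^\bullet(G_1,\bk)$ is $\bk[\cN]$, placed in even degrees \cite{AJ}. For a finite-dimensional $G$-module $M$, the spaces $\Ext^\bullet_{G_1}(M,M)$ and $H^\bullet(G_1,M)$ are finitely generated equivariant modules over this ring. Their supports in $\cN$ are, respectively, the \emph{support variety} $\VG(M)$ and the \emph{relative support variety} $\oVG(M)$.

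\subsection{The Humphreys conjecture}

Choose a maximal torus $T$ and a Borel subgroup containing it, whose roots are declared negative. Let $\bX$ and $\bY$ be the weight and root lattices, $\bX^+$ and $\bY^+$ their dominant parts, $\Phi^+$ the set of positive roots, and $\Wf$ the Weyl group. The affine Weyl group $W=\bY\rtimes\Wf$, with length function $\ell$, acts on $\bX$ by
\[
(t_\lambda u)\cdot\mu=u(\mu+\rho)-\rho+p\lambda \qquad (\lambda\in\bY,\ u\in\Wf).
\]
Let $\fW$, resp.~$\fWf$, be the set of $w \in W$ that are shortest in $\Wf w$, resp.~in $\Wf w\Wf$. Thus $w\in\fW$ exactly when $w\cdot0$ is dominant. The alcove of $w$ is the one containing $w\cdot0$. It is cut out by inequalities $n_\alpha p<\la\lambda+\rho,\alpha^\vee\ra<(n_\alpha+1)p$ for $\alpha\in\Phi^+$, and its \emph{lower closure} is obtained by allowing equality on the left.

The two-sided Kazhdan--Lusztig cells of $W$ are in bijection with the nilpotent orbits \cite{Lu}, and each of them meets $\fW$ in a single right cell \cite{LX}. For $w\in\fW$, let $\scO_w$ be the orbit attached to the cell of $w$. (Orbits over $\bk$ and over $\C$ are identified as in \S\ref{ss:orbits}.) Humphreys \cite{Hu} predicted that the indecomposable tilting module $\tilt(\lambda)$ has support variety $\overline{\scO_w}$ whenever $\lambda$ is in the lower closure of the alcove of $w$.

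\subsection{Main results}

Our purpose is to give a simple proof of the following result, which is \cite[Theorem~1.1]{AHR1}.

\begin{thm}[Achar--Hardesty--Riche]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{it:main-1}
If $w\in\fW$ and $\lambda\in\bX^+$ lies in the lower closure of the alcove of $w$, then
\[
\VG(\tilt(\lambda))\supset\overline{\scO_w}.
\]
If $w\in\fWf$, then also
\[
\oVG(\tilt(w\cdot0))\supset\overline{\scO_w}.
\]
\item\label{it:main-2}
For $p$ greater than an integer $N$ that depends only on the root system, all of these inclusions are equalities.
\end{enumerate}
\end{thm}

The proof yields a criterion which, to our knowledge, is new. Let $\UQ$ be Lusztig's quantum group at a primitive complex $p$-th root of unity, and let $\TQ(\lambda)$ be its indecomposable tilting modules. Every tilting $G$-module $M$ has the same character as a tilting $\UQ$-module $M_q$, unique up to isomorphism \cite[\S2]{An2}. For a nilpotent orbit $C$, let $\phi_C$ be the cocharacter of $T$ given by its weighted Dynkin diagram (see \S\ref{ss:orbits}), and put
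\[
s_C=\phi_C(e^{\pi i/p})\in\Hom(\bX,\C^\times).
\]
Finally, let $N_0$ be the maximum of $\la\varpi,2\rho^\vee\ra$ over the fundamental weights $\varpi$.

\begin{thm}
\label{thm:criterion}
Assume also that $p>N_0$. Let $w\in\fW$ and $M=\tilt(w\cdot0)$. For a nilpotent orbit $C$, the following are equivalent:
\begin{enumerate}
\item\label{it:crit-1} $C\subset\VG(M)$;
\item\label{it:crit-2} $\ch(M)(s_C)\neq0$;
\item\label{it:crit-3} $C\subset\overline{\scO_y}$ for some $y\in\fW$ such that $\TQ(y\cdot0)$ is a summand of $M_q$.
\end{enumerate}
\end{thm}

\subsection{Earlier work}

The quantum analogue of the conjecture was settled by Ostrik \cite{O2} in type $\mathbf A$ and, in its relative form, by Bezrukavnikov \cite{B2} in all types. Hardesty \cite{Ha} proved the conjecture for $\SL_n$ when $p>n+1$, partly by comparing $M$ with $M_q$.

The proof of Theorem~\ref{thm:main} in \cite{AHR1} also starts from Bezrukavnikov's theorem. It transports tilting modules to the Springer resolution by means of \cite{AR1}, develops a theory of parity exotic sheaves over general coefficient rings, and follows their supports under change of scalars. Achar and Hardesty \cite{AH} later obtained the relative equality for every $p>h$, using \cite{AR1} and co-t-structures on the nilpotent cone; that paper does not determine $\VG(\tilt(\lambda))$. See \cite{AR2} for a survey. We use no result of \cite{AHR1} or \cite{AH}.

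\subsection{Outline of the proof}

The Euler characteristic of the sheaf $H^\bullet(G_1,M)$ is determined by $\ch(M)$, by the same formula as in the quantum case. Moreover, the Euler characteristics of the sheaves supported on a given union of orbits span a space that does not depend on the ground field. Bezrukavnikov's theorem supplies a basis of this space, and Theorem~\ref{thm:main}\eqref{it:main-1} follows by comparing coefficients.

A calculation in the same space shows that $\ch\TQ(w\cdot0)$ vanishes at $s_C$ unless $C\subset\overline{\scO_w}$. On the other hand, restriction to $\SL_2$ shows that the character of a tilting $G$-module is positive at $s_C$ if $C$ lies in its support variety. This gives Theorem~\ref{thm:criterion}. Dickson's lemma then reduces Theorem~\ref{thm:main}\eqref{it:main-2} to finitely many $w$, and for these $\tilt(w\cdot0)$ and $\TQ(w\cdot0)$ have the same character once $p$ is large.

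The deep inputs are stated as Theorems~\ref{thm:ostrik}, \ref{thm:bez} and~\ref{thm:stable}. The first two concern characteristic $0$. The third comes from the tilting character formula, says nothing about supports, and enters only in the last step. The results behind all three are also used in \cite{AHR1}.

Several ideas are borrowed. D\'evissage along Jacobson--Morozov resolutions appears in \cite{B1} and \cite{AV}. A finer comparison of sheaves on $\cN$ in different characteristics is made in \cite{AHR2}. Characters at roots of unity were used to bound the dimension of support varieties in \cite{O2,NPV}. For the regular orbit, Theorem~\ref{thm:criterion} amounts to the familiar description of negligible tilting modules by their quantum dimension; see \cite{An1,GM}. Restriction of tilting modules to $\SL_2$-subgroups is studied in \cite{HM}, and is used for the rank-$2$ examples of \cite{AHR1}. The reduction to finitely many $w$ is the strategy of \cite{AHR1}, where Lemma~\ref{lem:dickson} is proved by a longer argument following Andersen and Xi.

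\subsection{Contents}

Section~\ref{sec:euler} treats Euler characteristics of sheaves on the nilpotent cone, and Section~\ref{sec:quantum} applies them to quantum tilting modules. The two theorems are proved in Section~\ref{sec:modular}. Section~\ref{sec:example} contains an example.

\section{Euler characteristics on the nilpotent cone}
\label{sec:euler}

In this section $\F$ is $\bk$ or $\C$. We write $\bG$ for the adjoint group over $\F$ with the root system of $G$, and $\bB$ for its negative Borel subgroup. A \emph{sheaf} is a $\bG$-equivariant coherent sheaf on the nilpotent cone $\cN_\F$, and we identify it with its module of global sections. Saying that a graded space is finite-dimensional always refers to its total dimension.

\subsection{Characters}

Let $R=\C[\bY]^{\Wf}$, with dual space $R^*$. Let $\chi:\C[\bY]\to R$ be the linear map that sends $e^\mu$ to the character $\chi(\mu)$ given by Weyl's formula. It is $R$-linear and is the identity on $R$. Write $\CT(a)$ for the coefficient of $e^0$ in $a$, and put
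\[
\Delta=\prod_{\alpha\in\Phi^+}(1-e^\alpha)=\sum_{u\in\Wf}(-1)^{\ell(u)}e^{\rho-u\rho}.
\]
The second expression shows that $\CT(a\Delta)$ is the coefficient of $\chi(0)$ when $\chi(a)$ is expanded in the basis $(\chi(\lambda):\lambda\in\bY^+)$. Consequently
\begin{equation}
\label{eqn:CT}
\CT(\chi(a)g\Delta)=\CT(ag\Delta)\qquad(a\in\C[\bY],\ g\in R).
\end{equation}

Let $a\mapsto a^{(p)}$ be the ring endomorphism of $\C[\bY]$ with $e^\mu\mapsto e^{p\mu}$. Let $\tau$ be the linear map that sends $e^{p\mu}$ to $e^\mu$ and kills $e^\eta$ for $\eta\notin p\bY$. Then $\tau(ab^{(p)})=\tau(a)b$ and $\CT\circ\,\tau=\CT$. For $b\in\C[\bY]$ and $f\in R$, define $\omega(b),\theta(f)\in R^*$ by
\[
\omega(b)(g)=\CT(bg),\qquad\theta(f)(g)=\CT(fg^{(p)}\Delta).
\]
By \eqref{eqn:CT},
\begin{equation}
\label{eqn:theta}
\theta(\chi(a)f)=\omega(\tau(af\Delta))\qquad(a\in\C[\bY],\ f\in R).
\end{equation}

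We need two standard facts about cohomology; see \cite[\S\S II.4.10, II.4.13, II.5.10]{Ja1}. If $M$ is a finite-dimensional module for $\bG$ or for $\bB$, its cohomology is finite-dimensional, with Euler characteristic $\CT(\ch(M)\Delta)$. If all weights of a rational $\bB$-module have positive height, its cohomology vanishes.

\subsection{Nilpotent orbits}
\label{ss:orbits}

The Bala--Carter classification identifies the nilpotent orbits over $\bk$ and over $\C$, compatibly with weighted Dynkin diagrams \cite{Pr} and with the closure order \cite[Th\'eor\`eme~III.5.2]{Spa}. A \emph{closed set} will mean a closed union of orbits, so this notion is the same over both fields.

For an orbit $C$, let $\phi_C$ be the unique antidominant cocharacter of $T$ that is associated with an element $x_C$ of $C$. It does not depend on $\F$. The vector $x_C$ has weight $2$ for $\phi_C$, and
\begin{equation}
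\label{eqn:dynkin}
\la\alpha,\phi_C\ra\in\{0,-1,-2\}\quad\text{for every simple root $\alpha$.}
\end{equation}
Let $\bP_C\supset\bB$ be the parabolic subgroup defined by $\phi_C$, and let $\fv_C$ be the sum of the weight spaces of $\phi_C$ of weight $\geq2$ in the Lie algebra. The map $\bG\times^{\bP_C}\fv_C\to\overline C$ is proper and is an isomorphism over $C$; see \cite[\S\S5.9, 8.8]{Ja2}. Hence
\[
\pi_C:\bG\times^{\bB}\fv_C\longrightarrow\overline C
\]
is proper, and over $C$ it is a bundle with fibre $\pi_C^{-1}(x_C)=\bP_C/\bB$.

For an orbit $C$ and a closed set $Z$, put
\[
\Delta_C=\prod_{\substack{\alpha\in\Phi^+\\ \la\alpha,\phi_C\ra\geq-1}}(1-e^\alpha),
\qquad
E_Z=\sum_{C\subset Z}\omega\bigl(\C[\bY]\,\Delta_C\bigr)\ \subset R^*.
\]
\emph{The space $E_Z$ does not depend on $\F$.}

\subsection{Sheaves with prescribed support}

Suppose that $\cF$ is a sheaf such that $H^\bullet(\bG,\cF\otimes V)$ is finite-dimensional for every finite-dimensional $\bG$-module $V$. We then define $\varepsilon(\cF)\in R^*$ by
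\[
\varepsilon(\cF)(\ch V)=\sum_i(-1)^i\dim H^i(\bG,\cF\otimes V).
\]
If $\varepsilon$ is defined on two terms of a short exact sequence, it is defined on the third and is additive.

\begin{lem}
\label{lem:B}
Let $A$ be a finitely generated $\bB$-equivariant $\F[\fv_C]$-module. There is $b\in\Z[\bY]$ such that, for every $V$ as above, $H^\bullet(\bB,A\otimes V)$ is finite-dimensional with Euler characteristic $\CT(b\Delta_C\ch V)$. For $A=\F[\fv_C]\otimes\mu$, one can take $b=e^\mu$.
\end{lem}

\begin{proof}
The weights of $\fv_C^*$ are the positive roots that do not appear in $\Delta_C$. A finite free resolution of $A$ as a $\bY$-graded module therefore gives $b\in\Z[\bY]$ with $\ch(A)\Delta=b\Delta_C$, and $b=e^\mu$ in the special case. The weight spaces of $A\otimes V$ of height $\leq0$ form a finite-dimensional $\bB$-submodule. The quotient contributes neither to cohomology nor to $\CT(\ch(A\otimes V)\Delta)$. So the formula for finite-dimensional $\bB$-modules applies.
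\end{proof}

Such a module $A$ is the same thing as an equivariant coherent sheaf $\cE$ on $\bG\times^\bB\fv_C$, and $R^i\pi_{C*}\cE=R^i\Ind_\bB^\bG A$. Thus there is a spectral sequence
\begin{equation}
\label{eqn:ss}
H^j(\bG,R^i\pi_{C*}\cE\otimes V)\Longrightarrow H^{i+j}(\bB,A\otimes V).
\end{equation}
We write $\cO(\mu)$ for the line bundle corresponding to $\F[\fv_C]\otimes\mu$.

\begin{prop}
\label{prop:span}
The functional $\varepsilon(\cF)$ is defined for every sheaf $\cF$. As $\cF$ runs over the sheaves supported in a closed set $Z$, these functionals span $E_Z$. For $\mu\in\bY$,
\begin{equation}
\label{eqn:line}
\sum_i(-1)^i\varepsilon(R^i\pi_{C*}\cO(\mu))=\omega(e^\mu\Delta_C).
\end{equation}
\end{prop}

\begin{proof}
We show by induction on $Z$ that $\varepsilon(\cF)$ is defined and lies in $E_Z$ when $\cF$ is supported in $Z$. The empty set is trivial. Otherwise, filtering by powers of the ideal of $Z$, we may assume that $\cF$ is a sheaf on the reduced scheme $Z$. Choose an orbit $C$ open in $Z$ and put $\cE=\pi_C^*\cF$. Over $C$, the map $\pi_C$ is a bundle of flag varieties. Hence the kernel and cokernel of $\cF\to\pi_{C*}\cE$, and the sheaves $R^i\pi_{C*}\cE$ for $i>0$, are supported in $Z\smallsetminus C$. The induction hypothesis applies to all of them.

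In \eqref{eqn:ss}, the part with $i>0$ is therefore finite-dimensional, and so is the abutment by Lemma~\ref{lem:B}. It follows that the part with $i=0$ is finite-dimensional as well. Thus $\varepsilon(\pi_{C*}\cE)$ and $\varepsilon(\cF)$ are defined, and both are congruent to some $\omega(b\Delta_C)$ modulo $E_{Z\smallsetminus C}$. This completes the induction.

Formula \eqref{eqn:line} follows from \eqref{eqn:ss} and Lemma~\ref{lem:B}, and it shows that all of $E_Z$ is reached.
\end{proof}

\subsection{Cohomology of the Frobenius kernel}

Take $\F=\bk$. A $G$-module with weights in $\bY$ is a $\bG$-module. As $p$ does not divide $|\bX/\bY|$, the group $G_1$ is also the Frobenius kernel of $\bG$. So the even and odd parts of the $G_1$-cohomology of such a module are sheaves.

\begin{lem}
\label{lem:HS}
For a finite-dimensional $G$-module $M$ with weights in $\bY$,
\[
\varepsilon(H^{\mathrm{even}}(G_1,M))-\varepsilon(H^{\mathrm{odd}}(G_1,M))=\theta(\ch M).
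\]
In particular, $\theta(\ch M)\in E_Z$ for $Z=\oVG(M)$.
\end{lem}

\begin{proof}
Consider the Hochschild--Serre spectral sequence
\[
H^i(\bG,H^j(G_1,M)\otimes V)\Longrightarrow H^{i+j}(\bG,M\otimes\Fr^*V).
\]
Its second page is finite-dimensional by Proposition~\ref{prop:span}. Hence this page has the same Euler characteristic as the abutment, namely $\CT(\ch(M)\ch(V)^{(p)}\Delta)$. The last assertion follows from Proposition~\ref{prop:span}.
\end{proof}

\section{Quantum tilting modules}
\label{sec:quantum}

In this section $\F=\C$, and $\uQ\subset\UQ$ is the small quantum group. One has $H^\bullet(\uQ,\C)=\C[\cN_\C]$ by \cite{GK}.

\subsection{Reminder on results of Ostrik and Bezrukavnikov}

Tensor products of tilting modules are tilting, both for $G$ \cite{Ma} and for $\UQ$ \cite{Pa}. We normalize the right Kazhdan--Lusztig preorder $\Rleq$ so that $1$ is its largest element. In the next statement, the equivalence is the main result of \cite{O1}, and the last sentence follows from \cite[Theorem~4(b)]{B3}.

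\begin{thm}
\label{thm:ostrik}
Let $y,w\in\fW$. Then $y\Rleq w$ if and only if $\TQ(y\cdot0)$ is a summand of $\TQ(w\cdot0)\otimes\TQ(\nu)$ for some $\nu\in\bY^+$. In this case $\scO_y\subset\overline{\scO_w}$.
\end{thm}

Bezrukavnikov identified the nonzero cohomology modules of indecomposable quantum tilting modules with the total cohomology of the simple perverse coherent sheaves on $\cN_\C$; see \cite[Theorem~1 and \S3.2]{B2}. We only need the following consequence. (For weights outside $W\cdot0$, the vanishing comes from the linkage principle.)

\begin{thm}
\label{thm:bez}
For $\lambda\in\bY^+\smallsetminus(\fWf\cdot0)$, we have $H^\bullet(\uQ,\TQ(\lambda))=0$. For $w\in\fWf$, the module $H^\bullet(\uQ,\TQ(w\cdot0))$ is a sheaf with support $\overline{\scO_w}$. Away from $\overline{\scO_w}\smallsetminus\scO_w$, it is an irreducible equivariant vector bundle $\cL_w$ on $\scO_w$. Every pair consisting of an orbit and an irreducible $\bG$-equivariant vector bundle on it is of the form $(\scO_w,\cL_w)$.
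\end{thm}

We will also use the following elementary observation:
\begin{equation}
\label{eqn:dominant}
\text{if $t_\lambda u\in\fW$, with $\lambda\in\bY$ and $u\in\Wf$, then $\lambda\in\bY^+$.}
\end{equation}
Indeed, for a simple root $\alpha$ we have $\la u\rho+p\lambda,\alpha^\vee\ra>0$ and $\la u\rho,\alpha^\vee\ra\leq h-1<p$.

\subsection{A basis adapted to supports}

Let $\sK(Z)$ be the complexified Grothendieck group of sheaves supported in a closed set $Z$. For $w\in\fWf$, put
\[
\kappa_w=[H^{\mathrm{even}}(\uQ,\TQ(w\cdot0))]-[H^{\mathrm{odd}}(\uQ,\TQ(w\cdot0))],
\qquad
\theta_w=\theta(\ch\TQ(w\cdot0)).
\]

\begin{prop}
\label{prop:basis}
\leavevmode
\begin{enumerate}
\item\label{it:basis-1}
We have $\varepsilon(\kappa_w)=\theta_w$ for $w\in\fWf$, and $\theta(\ch\TQ(\lambda))=0$ for $\lambda\in\bY^+\smallsetminus(\fWf\cdot0)$.
\item\label{it:basis-2}
The functionals $\theta_w$, for $w\in\fWf$, are linearly independent.
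\item\label{it:basis-3}
The classes $\kappa_w$ with $\scO_w\subset Z$ span $\sK(Z)$, and the corresponding $\theta_w$ form a basis of $E_Z$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{it:basis-1} This is proved in the same way as Lemma~\ref{lem:HS}. For a tilting $\UQ$-module $M$ with weights in $\bY$, the Hochschild--Serre spectral sequence of the quantum Frobenius map degenerates to
\[
(H^j(\uQ,M)\otimes V)^\bG\cong\Ext^j_{\UQ}(\C,M\otimes\Fr^*V).
\]
The Euler characteristic of $\Ext^\bullet_{\UQ}(\C,-)$ is additive. On the induced module of highest weight $\lambda$, it equals $1$ if $\lambda=0$ and $0$ otherwise. So it is again given by $\CT(\ch(-)\Delta)$. Now apply Theorem~\ref{thm:bez}.

\eqref{it:basis-2} Let $y=t_\lambda u\in\fW$. Since $0$ has trivial stabilizer in $W$, the weight $u\rho-v\rho$, for $v\in\Wf$, lies in $p\bY$ only if $v=u$. Hence \eqref{eqn:theta} gives
\[
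\theta(\chi(y\cdot0))=\omega\bigl(\tau(e^{u\rho-\rho+p\lambda}\Delta)\bigr)=(-1)^{\ell(u)}\omega(e^\lambda).
\]
By \eqref{eqn:dominant}, $\lambda$ is the dominant weight that labels the double coset $\Wf y\Wf$. The functionals $\omega(e^\lambda)$, for $\lambda\in\bY^+$, are linearly independent, as one sees by evaluating them on orbit sums.

The construction of $\TQ(w\cdot0)$ by wall-crossing functors shows that its character is $\chi(w\cdot0)$ plus a sum of terms $\chi(y\cdot0)$ with $y\in\fW$ and $\ell(y)<\ell(w)$; see \cite{So1}. For $w\in\fWf$, each such $y$ lies in a double coset whose shortest element is shorter than $w$. So the $\theta_w$ are obtained from the $\omega(e^\lambda)$ by a triangular matrix with diagonal entries $\pm1$.

\eqref{it:basis-3} Let $C$ be an orbit open in $Z$. The quotient of $\sK(Z)$ by the image of $\sK(Z\smallsetminus C)$ is the complexified Grothendieck group of equivariant vector bundles on $C$. If $\scO_w=C$, then $\kappa_w$ maps to $\pm[\cL_w]$, because the irreducible bundle $\cL_w$ sits in a single parity. These classes span the quotient by Theorem~\ref{thm:bez}, and the first claim follows by induction on $Z$. The second claim follows from the first, together with \eqref{it:basis-1}, \eqref{it:basis-2} and Proposition~\ref{prop:span}.
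\end{proof}

\subsection{Vanishing of characters}

We view $\C[\bY]$ as the ring of functions on the torus $\Hom(\bY,\C^\times)$, and $s_C$ as a point of this torus. The maximal ideal of a point $\sigma$ is denoted by $\fm_\sigma$.

\begin{prop}
\label{prop:vanishing}
Let $w\in\fW$ and $f=\ch\TQ(w\cdot0)$. If $C\not\subset\overline{\scO_w}$, then $f(s_C)=0$.
\end{prop}

\begin{proof}
Put $Z=\overline{\scO_w}$, $s=s_C$ and $z=s^p=\phi_C(-1)$. Let $L$ be the centralizer of $\phi_C$, a Levi factor of $\bP_C$. Let $W_L$ be its Weyl group, $\Phi_L^+$ its set of positive roots, and $m=|\Phi_L^+|$. The Weyl dimension polynomial of $L$ is
\[
d(\mu)=\prod_{\alpha\in\Phi_L^+}\frac{\la\mu+\rho,\alpha^\vee\ra}{\la\rho,\alpha^\vee\ra},
\]
which has degree $m$.

\emph{Step 1.} The characters $\ch\TQ(\nu)$, for $\nu\in\bY^+$, span $R$. So Theorem~\ref{thm:ostrik} and Proposition~\ref{prop:basis} show that $\theta(gf)\in E_Z$ for all $g\in R$. Let $a\in\C[\bY]$, and write
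\[
b=\tau(af\Delta)=\sum_\mu b_\mu e^\mu.
\]
Taking $g=\chi(a\Delta_C^{(p)})$ and using \eqref{eqn:theta}, we obtain $\omega(b\Delta_C)\in E_Z$.

\emph{Step 2.} Consider the class
\[
\xi=\sum_\mu b_\mu\sum_i(-1)^i[R^i\pi_{C*}\cO(\mu)]\in\sK(\overline C).
\]
By \eqref{eqn:line}, $\varepsilon(\xi)=\omega(b\Delta_C)\in E_Z$. Write $\xi$ as a combination of classes $\kappa_y$ with $\scO_y\subset\overline C$. Since $C\not\subset Z$, Proposition~\ref{prop:basis} shows that those with $\scO_y=C$ have coefficient zero. So the restriction of $\xi$ to $C$ vanishes.

The fibre of $R^i\pi_{C*}\cO(\mu)$ at $x_C$ is $H^i(\bP_C/\bB,\cO(\mu))$. The element $z$ fixes $x_C$ and is central in $L$, so it acts on this fibre by the scalar $\mu(z)$. Taking the trace of $z$ on $\xi$ at $x_C$ therefore gives
\begin{equation}
\label{eqn:trace}
\sum_\mu b_\mu\,\mu(z)\,d(\mu)=0.
\end{equation}

\emph{Step 3.} For a point $\sigma$ with $\sigma^p=z$, define a linear form $D_\sigma$ on $\C[\bY]$ by
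\[
D_\sigma(e^\eta)=\eta(\sigma)\,d(\eta/p).
\]
It is a differential operator of order $m$ followed by evaluation at $\sigma$, so it kills $\fm_\sigma^{m+1}$. The average of $\eta(\sigma)$ over all such $\sigma$ is $\mu(z)$ if $\eta=p\mu$ with $\mu \in \bY$, and is $0$ if $\eta\notin p\bY$. Thus \eqref{eqn:trace} says that
\[
\sum_{\sigma^p=z}D_\sigma(af\Delta)=0.
\]
Choose $a$ with $a(s)=1$ and $a\in\fm_\sigma^{m+1}$ for the other $p$-th roots $\sigma$ of $z$. Factor $\Delta=\Delta_L\Delta'$, where $\Delta_L$ is the product over $\Phi_L^+$. Since $\Delta_L\in\fm_s^m$, the relation becomes
\[
f(s)\,\Delta'(s)\,D_s(\Delta_L)=0.
\]

It remains to see that the last two factors are nonzero. For $\alpha\in\Phi^+\smallsetminus\Phi_L^+$, \eqref{eqn:dynkin} gives $0<|\la\alpha,\phi_C\ra|\leq2h-2<2p$. Hence $\alpha(s)\neq1$, and $\Delta'(s)\neq0$. Next,
\[
D_s(\Delta_L)=\sum_{u\in W_L}(-1)^{\ell(u)}\,d\Bigl(\frac{\rho-u\rho}{p}\Bigr).
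\]
Antisymmetrization over $W_L$ kills polynomials of degree less than $m$. So only the top-degree part of $d$, evaluated at $-u\rho/p$, contributes. That value is $(-1)^{\ell(u)}(-p)^{-m}$, whence $D_s(\Delta_L)=(-p)^{-m}|W_L|\neq0$.
\end{proof}

\section{Support varieties of tilting modules}
\label{sec:modular}

\subsection{Preliminaries}

The following facts can be found in \cite{FP} and \cite[\S2.2]{NPV}. Every $x\in\cN$ satisfies $x^{[p]}=0$, and a nonzero $x$ belongs to $\VG(M)$ if and only if $M$ is not free over $\bk[x]/(x^p)$. One has $\oVG(M)\subset\VG(M)$, and
\begin{equation}
\label{eqn:tensor}
\VG(M')\subset\VG(M)\quad\text{if $M'$ is a summand of some $M\otimes M''$.}
\end{equation}

If $\lambda\in\bX^+$ is in the lower closure of the alcove of $w$, then each of $\tilt(\lambda)$ and $\tilt(w\cdot0)$ is a summand of the image of the other under a translation functor \cite[\S II.E.11]{Ja1}. By \eqref{eqn:tensor}, they have the same support variety. \emph{So it suffices to prove Theorem~\textup{\ref{thm:main}} for $\lambda=w\cdot0$.}

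Comparing characters shows that $\TQ(\lambda)$ is a summand of $\tilt(\lambda)_q$, and that $(M\otimes M')_q\cong M_q\otimes M'_q$ for tilting $G$-modules $M$ and $M'$.

\subsection{Lower bound}

Theorem~\ref{thm:main}\eqref{it:main-1} is the case $M=\tilt(w\cdot0)$ of the next proposition.

\begin{prop}
\label{prop:lower}
Let $M$ be a tilting $G$-module with weights in $\bY$. Let $w\in\fW$ be such that $\TQ(w\cdot0)$ is a summand of $M_q$. Then $\overline{\scO_w}\subset\VG(M)$. If $w\in\fWf$, then $\overline{\scO_w}\subset\oVG(M)$.
\end{prop}

\begin{proof}
Suppose first that $w\in\fWf$, and put $Z=\oVG(M)$. By Proposition~\ref{prop:basis}\eqref{it:basis-1},
\[
\theta(\ch M)=\sum_{y\in\fWf}n_y\theta_y,
\]
where $n_y$ is the multiplicity of $\TQ(y\cdot0)$ as a summand of $M_q$. This functional lies in $E_Z$ by Lemma~\ref{lem:HS}. As $n_w\neq0$, parts \eqref{it:basis-2} and \eqref{it:basis-3} of Proposition~\ref{prop:basis} force $\scO_w\subset Z$.

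Now let $w\in\fW$ be arbitrary. Every orbit carries an irreducible equivariant vector bundle, so by Theorem~\ref{thm:bez} there is $y\in\fWf$ with $\scO_y=\scO_w$. Then $y$ and $w$ lie in the same right cell. By Theorem~\ref{thm:ostrik}, there is $\nu\in\bY^+$ such that $\TQ(y\cdot0)$ is a summand of $\TQ(w\cdot0)\otimes\TQ(\nu)$, and hence of $(M\otimes\tilt(\nu))_q$. The first case and \eqref{eqn:tensor} now give
\[
\overline{\scO_w}=\overline{\scO_y}\subset\oVG(M\otimes\tilt(\nu))\subset\VG(M).\qedhere
\]
\end{proof}

\subsection{Restriction to \texorpdfstring{$\SL_2$}{SL2}}

\begin{lem}
\label{lem:SL2}
Assume that $p>N_0$. If $M$ is a tilting $G$-module and $C\subset\VG(M)$, then $\ch(M)(s_C)>0$.
\end{lem}

\begin{proof}
For $C=\{0\}$ the value is $\dim M$, so assume that $x_C\neq0$. Since $x_C^{[p]}=0$ and $\phi_C$ is associated with $x_C$, there is a homomorphism $\psi:\SL_2\to G$ that restricts to $\phi_C$ on the diagonal torus, and whose differential sends the standard nilpotent element $e$ to $x_C$; see \cite[Proposition~33]{McN}.

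Let $\varpi$ be a fundamental weight. By \eqref{eqn:dynkin}, the weights of $\psi^*\tilt(\varpi)$ are bounded in absolute value by $\la\varpi,2\rho^\vee\ra\leq p-1$. An $\SL_2$-module with such weights is a direct sum of simple Weyl modules, so it is tilting. Every indecomposable tilting $G$-module is a summand of a tensor product of modules $\tilt(\varpi)$. Therefore $\psi^*M$ is tilting.

Write $\psi^*M$ as a sum of indecomposable tilting $\SL_2$-modules $\tilt(n)$, and evaluate their characters at $\zeta=e^{\pi i/p}$. If $n\leq p-2$, the value is
\[
\frac{\sin((n+1)\pi/p)}{\sin(\pi/p)}>0.
\]
If $n\geq p-1$, then $\tilt(n)$ is a summand of $\tilt(p-1)\otimes\tilt(n-p+1)$, where $\tilt(p-1)$ is the Steinberg module. So $\tilt(n)$ is a free graded module over $\bk[e]/(e^p)$, with $e$ in degree $2$. Its character at $\zeta$ is then a multiple of $1+\zeta^2+\dots+\zeta^{2(p-1)}=0$.

As $x_C\in\VG(M)$, the module $\psi^*M$ is not free over $\bk[e]/(e^p)$. So a summand with $n\leq p-2$ does occur, and the sum of the values is positive.
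\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:criterion}}]
Lemma~\ref{lem:SL2} shows that \eqref{it:crit-1} implies \eqref{it:crit-2}. By the linkage principle, all indecomposable summands of $M_q$ have the form $\TQ(y\cdot0)$ with $y\in\fW$. If \eqref{it:crit-2} holds, one of them has a character that is nonzero at $s_C$, and Proposition~\ref{prop:vanishing} gives \eqref{it:crit-3}. Finally, \eqref{it:crit-3} implies \eqref{it:crit-1} by Proposition~\ref{prop:lower}.
\end{proof}

\subsection{The Humphreys conjecture in large characteristic}

The multiplicities of Weyl modules in $\TQ(v\cdot0)$ are the values at $1$ of the antispherical Kazhdan--Lusztig polynomials \cite{So1,So2}. Those in $\tilt(v\cdot0)$ are given by the same rule, with the $p$-canonical basis in place of the Kazhdan--Lusztig basis; see \cite{AMRW}, or \cite{RW} for another proof. For fixed $v$, the two basis elements indexed by $v$ agree for all but finitely many $p$ \cite[Proposition~4.2]{JW}. We record the consequence.

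\begin{thm}
\label{thm:stable}
For each $v\in\fW$ there is an integer $N_v$ such that $\tilt(v\cdot0)_q\cong\TQ(v\cdot0)$ whenever $p>N_v$.
\end{thm}

\begin{lem}
\label{lem:dickson}
Every subset $\mathbf c\subset\fW$ has a finite subset $K$ with $\mathbf c\subset\{t_\nu v:\nu\in\bY^+,\ v\in K\}$.
\end{lem}

\begin{proof}
Fix $u\in\Wf$. By \eqref{eqn:dominant}, the set $\{\lambda\in\bY:t_\lambda u\in\mathbf c\}$ is contained in $\bX^+\cong\Z_{\geq0}^r$, where $r$ is the rank. By Dickson's lemma, it has finitely many minimal elements for the coordinatewise order. Each of its elements differs from a minimal one by an element of $\bX^+\cap\bY=\bY^+$. Let $K$ consist of the elements $t_\lambda u$ with $\lambda$ minimal, as $u$ runs over $\Wf$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}\eqref{it:main-2}}]
For each of the finitely many orbits $C$, apply Lemma~\ref{lem:dickson} to the cell $\{w\in\fW:\scO_w=C\}$ to obtain a finite set $K_C$. These sets do not depend on $p$. Let $N$ be the maximum of $h$, $N_0$ and the $N_v$ for $v\in\bigcup_CK_C$, and assume that $p>N$.

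Let $w\in\fW$ and $C=\scO_w$. Write $w=t_\nu v$ with $v\in K_C$ and $\nu\in\bY^+$. By Theorems~\ref{thm:stable} and~\ref{thm:criterion}, $\VG(\tilt(v\cdot0))=\overline C$. Since $w\cdot0=v\cdot0+p\nu$, the module $\tilt(w\cdot0)$ is a summand of $\tilt(v\cdot0)\otimes\tilt(p\nu)$. Hence, by \eqref{eqn:tensor},
\[
\oVG(\tilt(w\cdot0))\subset\VG(\tilt(w\cdot0))\subset\overline{\scO_w}.
\]
Together with Theorem~\ref{thm:main}\eqref{it:main-1}, this proves both equalities.
\end{proof}

\begin{rmk}
As in \cite{AHR1}, we do not obtain an explicit value of $N$. The proof does isolate what is missing. For $p>\max(h,N_0)$, the Humphreys conjecture holds if and only if, for each of the finitely many $v\in\bigcup_CK_C$, every summand $\TQ(y\cdot0)$ of $\tilt(v\cdot0)_q$ satisfies $\scO_y\subset\overline{\scO_v}$. This is a condition on finitely many elements of the $p$-canonical basis.
\end{rmk}

\section{An example}
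\label{sec:example}

Let $G=\SL_3$, so that $N_0=2$, and let $p>3$. Take for $w$ the affine simple reflection. Then $M=\tilt(w\cdot0)$ has character $\chi((p-2)\rho)+\chi(0)$. We have $\phi_C=-j\rho^\vee$, with $j=2$ for the regular orbit and $j=1$ for the minimal one. Weyl's formula gives
\[
\chi(\lambda)(s_C)=\prod_{\alpha\in\Phi^+}\frac{\sin\bigl(j\pi\la\lambda+\rho,\alpha^\vee\ra/2p\bigr)}{\sin\bigl(j\pi\la\rho,\alpha^\vee\ra/2p\bigr)}.
\]
So $\ch(M)(s_C)$ equals $-1+1=0$ for the regular orbit, and $\cot^2(\pi/2p)+1>0$ for the minimal orbit. By Theorem~\ref{thm:criterion}, $\VG(M)$ is the closure of the minimal orbit, as Humphreys predicts.

This example also explains the choice of root of unity. With $e^{2\pi i/p}$ in place of $e^{\pi i/p}$, the value at the minimal orbit would be $0$.

\end{document}
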